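# A short proof of full abstraction for the wire encodings of the λ-calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakayori and Sangiorgi gave an encoding of the λ-calculus into the internal π-calculus that depends on a choice of *wire*. They proved that, under weak bisimilarity, three choices yield the equalities of Böhm trees, of Lévy–Longo trees, and of Böhm trees up to infinite η-expansion. We give one short proof of all three results, for the same encodings and the same equivalence. It assumes only the congruence properties of bisimilarity and expansion, and elementary facts about solvability.

## 1. Introduction

**Known results.** Milner [2] encoded the λ-calculus into the π-calculus, and Sangiorgi showed that the call-by-name encoding induces Lévy–Longo tree equality (see [3]). Sangiorgi and Xu [4] gave general conditions under which an encoding induces Lévy–Longo or Böhm tree equality. Sakayori and Sangiorgi [1] obtained both equalities, and also the extensional theory $\mathcal H^*$, from one encoding by varying its wires. Later work on wires [7] concerns a different process calculus and the simply typed λ-calculus.

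To our knowledge, the only existing proof of the theorem of [1] is the original one. It verifies eight axioms for each kind of wire. It then develops a second, optimised encoding, with its own substitution lemmas, β-law and operational correspondence. It concludes with three substantial external results:

- the Sangiorgi–Xu theorem [4];
- a unique-solution theorem for divergence-free equations [5];
- the maximality of $\mathcal H^*$ among consistent sensible λ-theories [6].

**What is new.** The theorem is that of [1], and our contribution is the proof. It uses none of these three results and no lemma of [1], and it treats the three wires together. There are three simplifications.

1. *Delayed substitution.* We contract $(\lambda x.M)N$ to $M\{\delta N/x\}$, where $\delta$ stands for one internal step. Every term, solvable or not, then has a head form whose transitions can be read off. This replaces the theory of the optimised encoding.
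2. *On head forms, η is an identity.* With parallel wires, η-expanding a head form just unfolds a wire. So bisimulation up to context and expansion proves completeness in all three cases. A remark in [1, §8] suggested that this technique was too weak for infinite η.
3. *Soundness by cancellation.* We cancel matching outputs and apply terms to fresh variables. This replaces both the inverse contexts required by [4] and the maximality theorem.

**Borrowed ideas.** From [1] we take the idea of proving transitivity for chains of wires, the shape of the process assigned to a head normal form, and the link between the parallel wire and η. Lemma 1(c) packages Milner's replication theorems, and Lemma 2 is a variant of Sangiorgi's up-to and contraction techniques [3, 10]. We prove both. The composition notation follows [11], and argument stacks are as in Krivine's machine. Counting variable lookups as steps appears in [12], and $\delta$ resembles the clock symbol of [13].

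## 2. The theorem

### Processes

Names are *locations* $p,q,r$, which carry a variable and a location, or *variables* $w,x,y,z$, which carry a location. The processes of the internal π-calculus are

$$P ::= 0 \;\big|\; a(\tilde b).P \;\big|\; \bar a(\tilde b).P \;\big|\; \tau.P \;\big|\; {!}a(\tilde b).P \;\big|\; (P\mid P) \;\big|\; \nu a\,P \;\big|\; K(\tilde a).$$

Here $K$ ranges over recursively defined constants, whose bodies have no free names except their parameters. Both input and output bind $\tilde b$. The prefix $\tau$ is used only in the proof.

The transition rules are the usual ones [8]. In particular, transitions $P\xrightarrow{a(\tilde b)}P'$ and $Q\xrightarrow{\bar a(\tilde b)}Q'$ give $P\mid Q\xrightarrow{\tau}\nu\tilde b\,(P'\mid Q')$. Bound names of actions are fresh, and we count transitions up to their choice. We write $\Rightarrow$ for zero or more τ-steps. The notation $\xrightarrow{\hat\mu}$ means one μ-step or, if $\mu=\tau$, possibly no step.

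Strong and weak bisimilarity are written $\sim$ and $\approx$. *Expansion* is the largest relation $\gtrsim$ such that $P\gtrsim Q$ implies:

- if $P\xrightarrow{\mu}P'$, then $Q\xrightarrow{\hat\mu}Q'$ with $P'\gtrsim Q'$;
- if $Q\xrightarrow{\mu}Q'$, then $P\Rightarrow\xrightarrow{\mu}\Rightarrow P'$ with $P'\gtrsim Q'$.

We write $\equiv$ for equality up to structural congruence and unfolding of constants. Clearly $\tau.P\gtrsim P$.

We import only the following standard facts.

- We have ${\equiv}\subseteq{\sim}\subseteq{\gtrsim}\subseteq{\approx}$. These relations are transitive and are preserved by all process operators and by permutations of names [3, 8].
- A λ-term is solvable exactly when its head reduction terminates. Solvability is invariant under β-conversion. If $M$ is unsolvable, so is $MN$ [6, §8.3].

### The encodings

The following definitions are those of [1]. *Permeable prefixes*, written with a colon, are abbreviations:

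$$\begin{aligned}
p(x,q){:}P&=\nu x,q\,\big(p(x',q').(q'\leftrightarrow q\mid x\leftrightarrow x')\mid P\big),\\
\bar p(x,q){:}P&=\nu x,q\,\big(\bar p(x',q').(q\leftrightarrow q'\mid x'\leftrightarrow x)\mid P\big),\\
\bar x(p){:}P&=\nu p\,\big(\bar x(p').(p\leftrightarrow p')\mid P\big).
\end{aligned}$$

Wires are recursively defined constants. The variable wire $x\leftrightarrow y$ is ${!}x(p).\bar y(q){:}(p\leftrightarrow q)$. The location wire $p\leftrightarrow q$ depends on a *mode*:

$$\begin{aligned}
\text{IO:}\quad& p(y,p').\ \bar q(x,q'){:}\,(p'\leftrightarrow q'\mid x\leftrightarrow y),\\
\text{OI:}\quad& \bar q(x,q').\ p(y,p'){:}\,(p'\leftrightarrow q'\mid x\leftrightarrow y),\\
\text{PAR:}\quad& p(y,p'){:}\ \bar q(x,q'){:}\,(p'\leftrightarrow q'\mid x\leftrightarrow y).
\end{aligned}$$

In every mode the encoding is

$$\begin{aligned}
⟦x⟧(p)&=\bar x(q){:}(p\leftrightarrow q),\\
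⟦\lambda x.M⟧(p)&=p(x,q){:}⟦M⟧(q),\\
⟦MN⟧(p)&=\nu q\,\big(⟦M⟧(q)\mid \bar q(x,p'){:}({!}x(r).⟦N⟧(r)\mid p\leftrightarrow p')\big).
\end{aligned}$$

### The tree equalities

The *order* of an unsolvable term is the supremum, at most ω, of the numbers of leading λs in its head reducts. Its *rank* $\rho(M)$ is its order in mode OI, and is ω in the other two modes.

Let $=_T$ be the largest symmetric relation on λ-terms such that $M=_TN$ implies one of the following.

**(U)** Both terms are unsolvable, and $\rho(M)=\rho(N)$.

**(S)** Possibly after exchanging $M$ and $N$, they head-reduce to

$$\lambda x_1\ldots x_{l+m}.\,yM_1\cdots M_{n+m}\qquad\text{and}\qquad\lambda x_1\ldots x_l.\,yN_1\cdots N_n,$$

where $x_{l+1},\dots,x_{l+m}$ are not free in $yN_1\cdots N_n$, and

- $M_i=_TN_i$ for $1\le i\le n$;
- $M_{n+j}=_Tx_{l+j}$ for $1\le j\le m$;
- $m=0$ unless the mode is PAR.

In mode IO this is equality of Böhm trees, and in mode OI it is equality of Lévy–Longo trees. In mode PAR it is equality of Böhm trees up to infinite η-expansion, in Lassen's formulation [9], which is the one used in [1].

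> **Theorem** (Sakayori–Sangiorgi). In each mode, for all λ-terms $M,N$, open or closed,
> $$⟦M⟧(p)\approx⟦N⟧(p)\iff M=_TN.$$

## 3. Notation and two tools

A *port* is a name or a pair $(x,p)$. We write $f(a,b)$ for a process with left port $a$ and right port $b$. The right port may be absent, and there may be other free names. We compare such processes by instantiating their ports with distinct fresh names. Define

$$\begin{aligned}
(f;g)(a,c)&=\nu b\,(f(a,b)\mid g(b,c)), &\qquad ({!}f)(x,c)&={!}x(p).f(p,c),\\
({\downarrow}f)(a,c)&=a(u).f(u,c), & ({\uparrow}f)(a,c)&=\bar c(v).f(a,v).
\end{aligned}$$

Composition is associative up to $\equiv$, and unary operators bind more tightly than it. We write $f^k$ for the $k$-fold composite.

**Lemma 1.**

(a) ${\uparrow}f;{\downarrow}g\gtrsim f;g$.

(b) ${\downarrow}f;{\downarrow}g\sim{\downarrow}(f;{\downarrow}g)$ and ${\uparrow}f;{\uparrow}g\sim{\uparrow}({\uparrow}f;g)$.

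(c) *(Inlining.)* Suppose $x$ is not free in $G$, and occurs free in $P$ only as the subject of output prefixes (so never as an argument of a constant). Obtain $P^*$ from $P$ by replacing each subterm $\bar x(r).Q$ with $\tau.\nu r\,(Q^*\mid G)$, without capturing names of $G$ other than $r$. Then
$$\nu x\,(P\mid{!}x(r).G)\sim P^*.$$

*Proof.* In (a), the only transition of the left side is a τ-step to $f;g$. In each law of (b), both sides have one transition, with the same label and derivative.

The pairs in (c) form a strong bisimulation up to structural congruence. Since $x$ is never transmitted, the hypothesis on $P$ passes to its derivatives. The transitions $P\xrightarrow{\mu}P'$ not at $x$ correspond exactly to the transitions $P^*\xrightarrow{\mu}P'^*$ that fire no new τ-prefix.

Every other transition on the left is a communication arising from some $P\xrightarrow{\bar x(r)}P'$. It replaces $P$ with $P''=\nu r\,(P'\mid G)$. It corresponds to firing a new τ-prefix of $P^*$, which gives $P''^*$ by scope extrusion. ∎

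Let $\mathcal R$ be a relation on processes that is closed under permutations of names. Let $\mathcal R^c$ consist of the pairs $(C[\tilde P],C[\tilde Q])$, where $C$ is a context with zero or more holes and $P_i\mathrel{\mathcal R}Q_i$ for all $i$. Call $(E,F)\in\mathcal R^c$ *aligned* if:

- $E\xrightarrow{\mu}E'$ implies $F\xrightarrow{\hat\mu}F'$ with $(E',F')\in\mathcal R^c$;
- $F\xrightarrow{\mu}F'$ implies $E\xrightarrow{\mu}E'$ with $(E',F')\in\mathcal R^c$.

Identical processes are aligned. Putting a pair of $\mathcal R^c$ under a common prefix, replicated or not, gives an aligned pair. By the transition rules, parallel composition and restriction preserve alignment. Hence aligned pairs are closed under contexts. Moreover, $(C[\tilde P],C[\tilde Q])$ as above is aligned whenever $C$ is *guarded*, meaning that every hole is under a prefix.

**Lemma 2.** Suppose that for each $P\mathrel{\mathcal R}Q$ there is an aligned pair $(E,F)$ with $P\gtrsim E$ and $Q\gtrsim F$. Then $\mathcal R\subseteq{\approx}$. If we can always take $Q\sim F$, then $\mathcal R\subseteq{\gtrsim}$.

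*Proof.* Let $\mathcal S$ consist of all $(P,Q)$ for which such an aligned pair exists. It contains $\mathcal R$ and is closed under contexts, so it contains $\mathcal R^c$. By transitivity, it contains every $(P',Q')$ with $P'\gtrsim E'$, $Q'\gtrsim F'$ and $(E',F')\in\mathcal R^c$.

Take $(P,Q)\in\mathcal S$, witnessed by $(E,F)$. A move $P\xrightarrow{\mu}P'$ gives $E\xrightarrow{\hat\mu}E'$ with $P'\gtrsim E'$. This gives $F\xrightarrow{\hat\mu}F'$ with $(E',F')\in\mathcal R^c$, and then $Q\Rightarrow\xrightarrow{\hat\mu}\Rightarrow Q'\gtrsim F'$. So $(P',Q')\in\mathcal S$. Moves of $Q$ are treated in the same way, so $\mathcal S$ is a weak bisimulation.

For the second claim, use $\sim$ in place of $\gtrsim$ on the side of $Q$ throughout. Then $Q$ answers with $\xrightarrow{\hat\mu}$ and $P$ answers with $\Rightarrow\xrightarrow{\mu}\Rightarrow$. So $\mathcal S\subseteq{\gtrsim}$. ∎

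## 4. Wires

Put

$$W(p,q)=p\leftrightarrow q,\qquad V(x,y)=x\leftrightarrow y,\qquad B((y,p),(x,q))=W(p,q)\mid V(x,y).$$

The three permeable prefixes, applied to $f$, are ${\downarrow}B;f$, $\ f;{\uparrow}B$ and $f;{\uparrow}W$. The definitions of the wires therefore read $V\equiv\Psi[W]$ and $W\equiv\Phi[B]$, where

$$\Psi[X]={!}(X;{\uparrow}W),\qquad
\Phi[X]=\begin{cases}{\downarrow}(X;{\uparrow}B)&\text{IO},\\ {\uparrow}({\downarrow}B;X)&\text{OI},\\ {\downarrow}B;X;{\uparrow}B&\text{PAR}.\end{cases}$$

In mode PAR the hole of $\Phi$ is unguarded, and we use the following observation instead.

**(†)** If $X$ has no free names except its ports, then the transitions of ${\downarrow}B;X;{\uparrow}B$ are the firings of the two outer prefixes and the τ-steps of $X$.

Indeed, the ports of $X$ are restricted and are not the subjects of those prefixes.

In particular, *$W$ has no τ-step in any mode*. In modes IO and OI its body is prefixed. In mode PAR, a τ-step would come from a τ-step of the inner copy of $W$ with a shorter derivation.

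**Lemma 3.**

(a) $W;W\gtrsim W$, $\ V;V\gtrsim V$ and $B;B\gtrsim B$.

(b) If $B;f\gtrsim f$, then $W;{\downarrow}B;f\gtrsim{\downarrow}B;f$. If $f;B\gtrsim f$, then $f;{\uparrow}B;W\gtrsim f;{\uparrow}B$.

*Proof.* (a) For $j\ge1$, Lemma 1 gives

$$\begin{aligned}
\text{IO:}\quad&\Phi[B^j];W\sim{\downarrow}\big(B^j;{\uparrow}B;{\downarrow}(B;{\uparrow}B)\big)\gtrsim\Phi[B^{j+2}],\\
\text{OI:}\quad&\Phi[B^j];W\sim{\uparrow}\big({\uparrow}({\downarrow}B;B^j);{\downarrow}B;B\big)\gtrsim\Phi[B^{j+2}],\\
\text{PAR:}\quad&\Phi[B^j];W\equiv{\downarrow}B;B^j;{\uparrow}B;{\downarrow}B;B;{\uparrow}B\gtrsim\Phi[B^{j+3}],\\
\text{all modes:}\quad&\Psi[W^j];V\sim{!}\big(W^j;\tau.(W;W;{\uparrow}W)\big)\gtrsim\Psi[W^{j+2}].
\end{aligned}$$

Also $B^j\equiv W^j\mid V^j$, where the two components have disjoint free names. By induction, for each $k\ge1$ there are $i,j\ge1$ with

$$V^k\gtrsim\Psi[W^i],\qquad W^k\gtrsim\Phi[W^j\mid V^j].$$

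Let $\mathcal R$ consist of the pairs $(V^k,V)$ and the pairs $(Y,W)$ with $W^k\Rightarrow Y$, for all $k\geq 1$ and all choices of distinct ports. We check the stronger hypothesis of Lemma 2. For $(V^k,V)$ it holds because $\Psi$ is guarded.

If $W^k\Rightarrow Y$, then $Y\gtrsim E$ for some $E$ with $\Phi[W^j\mid V^j]\Rightarrow E$. It suffices to show that $(E,\Phi[W\mid V])$ is aligned.

- In modes IO and OI, $\Phi$ begins with a visible prefix. So $E=\Phi[W^j\mid V^j]$, and the context is guarded.
- In mode PAR, (†) gives $E=\Phi[Y'\mid V^j]$ with $W^j\Rightarrow Y'$, since $V^j$ has no τ-step. Both sides can fire the outer prefixes, leaving the contents of the holes unchanged. The only other moves are τ-steps of $Y'$. Their results are still related to $W$, so the right side answers by standing still.

Thus $\mathcal R\subseteq{\gtrsim}$. This proves the first two claims, and the third follows.

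(b) Lemma 1 and part (a) give the following expansions, from which both claims follow.

| Mode | $W;{\downarrow}B$ | ${\uparrow}B;W$ |
|---|---|---|
| IO | $\gtrsim{\downarrow}(B^3)\gtrsim{\downarrow}B$ | $\gtrsim B^2;{\uparrow}B$ |
| OI | $\gtrsim{\downarrow}B;B^2$ | $\gtrsim{\uparrow}(B^3)\gtrsim{\uparrow}B$ |
| PAR | $\gtrsim{\downarrow}B;B^3$ | $\gtrsim B^3;{\uparrow}B$ |

∎

## 5. Delays and head forms

In this section and the next, terms may contain an extra unary constructor $\delta$. A *head* $h$ is a variable or a term $\delta L$. We use the following notation:

$$\begin{aligned}
{[x:=N]}&={!}x(r).⟦N⟧(r), &\qquad a_N(r,q)&=\nu x\,\big([x:=N]\mid({\uparrow}B)((x,r),q)\big),\\
c_y(p)&=({\uparrow}W)(p,y), & c_{\delta L}&=\tau.(W;⟦L⟧).
\end{aligned}$$

In a server $[x:=N]$ we always take $x$ not free in $N$. If $f$ has a location $q$ as its left port, then $(x)f$ is the same process with left port $(x,q)$. Put $\lambda x.f={\downarrow}B;(x)f$.

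Up to $\equiv$, the encoding is now

$$⟦h⟧=W;c_h,\qquad⟦\lambda x.M⟧=\lambda x.⟦M⟧,\qquad⟦MN⟧=W;a_N;⟦M⟧.$$

The first clause also defines $⟦\delta L⟧$.

For a list $S=N_1\cdots N_n$, define the *stack*

$$\langle S\rangle=W;a_{N_n};\cdots;a_{N_1}.$$

The empty stack is $W$. Put $(f\otimes N)(p,(x,r))=f(p,r)\mid[x:=N]$, so that $\langle NS\rangle\equiv(\langle S\rangle\otimes N);{\uparrow}B$.

By definition $V(x,z)\equiv[x:=z]$. Hence $B\equiv(z)(W\otimes z)$, and

$$B;{\uparrow}B\equiv(z)\langle z\rangle.\tag{1}$$

If $x$ occurs free in a process only within subterms $⟦x⟧(r)$, then inlining $[x:=N]$ turns each of them into $⟦\delta N⟧(r)$. In particular,

$$\nu x\,(⟦M⟧\mid[x:=N])\sim⟦M\{\delta N/x\}⟧.\tag{2}$$

Call a process *tidy* if it has the form $\lambda x_1\ldots\lambda x_k.(W;g)$ with $k\ge0$, where each free variable $x$ of $W;g$ occurs only within subterms $⟦x⟧(r)$. Every $⟦M⟧$ is tidy.

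**Lemma 4 (absorption).**

(a) If $f$ is tidy, then $W;f\gtrsim f$ and $B;(x)f\gtrsim(x)f$.

(b) $⟦\delta N⟧\gtrsim⟦N⟧$.

(c) $\langle S\rangle;W\gtrsim\langle S\rangle$ and $(\langle S\rangle\otimes N);B\gtrsim\langle S\rangle\otimes N$.

*Proof.* (a) Lemma 3(a) gives $⟦\delta y⟧\gtrsim W^3;c_y\gtrsim⟦y⟧$. So the first inequality for $f$ implies the second, by inlining:

$$(B;(x)f)(y,p)\equiv\nu x\,\big((W;f)(p)\mid[x:=y]\big)\gtrsim\nu x\,\big(f(p)\mid[x:=y]\big)\gtrsim f(p)\{y/x\}.$$

We prove the first inequality by induction on $k$. For $k=0$ it follows from Lemma 3(a). For $\lambda x.f$ it follows from the second inequality for $f$ and Lemma 3(b).

(b) By (a), $⟦\delta N⟧\gtrsim W;W;⟦N⟧\gtrsim⟦N⟧$.

(c) Again the first inequality implies the second. Indeed,

$$\big((\langle S\rangle\otimes N);B\big)(p,(y,r))\equiv(\langle S\rangle;W)(p,r)\mid\nu x\,([y:=x]\mid[x:=N]),$$

and the last component is $\sim[y:=\delta N]\gtrsim[y:=N]$.

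We prove the first inequality by induction on the list. For the empty list it is Lemma 3(a). For $NS$ it follows from the second inequality for $S$ and Lemma 3(b). ∎

Define *delayed head reduction* by

$$\lambda\tilde x.(\lambda y.M)NS\ \triangleright\ \lambda\tilde x.M\{\delta N/y\}S.$$

It always terminates. To see this, put $\ell(h)=0$ and $\ell(\lambda x.M)=\ell(MN)=\ell(M)+1$. Substituting $\delta N$ for a variable preserves $\ell$, so each step lowers $\ell$.

Every term $M$ therefore reduces to a unique *head form* $M^\circ=\lambda\tilde x.hS$. Define

$$H(M)=\lambda\tilde x.(\langle S\rangle;c_h).$$

Then $H$ is invariant under $\triangleright$, and $H(\lambda x.M)=\lambda x.H(M)$. The arguments in $S$ keep their original encoding.

**Lemma 5.**

(a) If $M\to_\beta M'$, then $⟦M⟧\gtrsim⟦M'⟧$.

(b) $⟦M⟧\gtrsim H(M)$, and $\langle S\rangle;⟦M⟧\gtrsim H(MS)$ for every $S$.

*Proof.* By Lemma 1(a), Lemma 4 and (2),

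$$\begin{aligned}
\langle NS\rangle;⟦\lambda x.L⟧&\equiv(\langle S\rangle\otimes N);{\uparrow}B;{\downarrow}B;(x)⟦L⟧\\
&\gtrsim(\langle S\rangle\otimes N);B;B;(x)⟦L⟧\\
&\gtrsim(\langle S\rangle\otimes N);(x)⟦L⟧\\
&\sim\langle S\rangle;⟦L\{\delta N/x\}⟧.
\end{aligned}\tag{3}$$

(a) Take $S$ empty in (3). With Lemma 4(a,b) this gives
$$⟦(\lambda x.L)N⟧\gtrsim W;⟦L\{\delta N/x\}⟧\gtrsim⟦L\{N/x\}⟧.$$
The general case follows by compositionality.

(b) We prove both claims by induction on $\ell(M)$. The first is trivial for a head. For $\lambda x.L$ it follows from the first claim for $L$. For $LN$ it is the second claim for $L$, since $⟦LN⟧=\langle N\rangle;⟦L⟧$.

For empty $S$, the second claim follows from the first and Lemma 4(a). For nonempty $S$ there are three cases.

- If $M=h$, then $\langle S\rangle;W;c_h\gtrsim\langle S\rangle;c_h$ by Lemma 4(c).
- If $M=LN$, then $\langle S\rangle;W;a_N;⟦L⟧\gtrsim\langle NS\rangle;⟦L⟧$ by Lemma 4(c). Apply the induction hypothesis to $L$.
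- If $M=\lambda x.L$ and $S$ begins with $N$, use (3). Apply the induction hypothesis to $L\{\delta N/x\}$. ∎

**Lemma 6 (transitions).**

(a) A stack has no τ-step. The transitions of $(\langle S\rangle;c_h)(p)$ are the firing of the prefix of $c_h$ and, in modes IO and PAR only, one input $p(z,p')$. The derivative of this input is $\gtrsim(\langle Sz\rangle;c_h)(p')$.

(b) The transitions of $(\lambda x.f)(p)$ are one input at $p$, leading to $B;(x)f$, and those induced by transitions of $f(q)$ that are not at $x$ or $q$.

*Proof.* (a) The wire $W$ has no τ-step, each $a_N$ can only output at its right port, and $c_h$ can only fire its prefix. No factor offers an input at a port shared with another factor, so there is no communication.

In mode OI, $W$ has no input. Its input leads to $B;{\uparrow}B$ in mode IO, and to $B;B;{\uparrow}B\gtrsim B;{\uparrow}B$ in mode PAR. By (1), this replaces the factor $W$ of the stack with $W;a_z$.

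(b) This is immediate from the definition of $\lambda x.f$, since $p$ is not free in $f(q)$. ∎

## 6. Unsolvable terms

Put $U_0(p)=0$ and $U_n(p)=p(x,q).U_{n-1}(q)$ for $0<n\le\omega$, where $\omega-1=\omega$. These processes never output. Counting consecutive inputs shows that they are pairwise non-bisimilar.

Solvability and rank of a term containing δ are those of its erasure, obtained by deleting every δ. A $\triangleright$-step erases to a head reduction step, so it preserves both.

**Lemma 7.** If $M$ is unsolvable, then $⟦M⟧\gtrsim U_{\rho(M)}$.

*Proof.* The head of $M^\circ$ cannot be a variable, so $M^\circ=\lambda x_1\ldots x_k.(\delta L)S$. Put $M^+=\lambda x_1\ldots x_k.LS$, which is unsolvable of the same rank. By Lemma 6, $H(M)(p)$ has exactly the following transitions.

1. There is a τ-step to $\lambda\tilde x.(\langle S\rangle;W;⟦L⟧)$. This is $\gtrsim H(M^+)$ by Lemmas 4 and 5.
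2. If $k>0$, there is an input $p(x_1,q)$. Put $M'=\lambda x_2\ldots x_k.(\delta L)S$. Since $H(M')$ is tidy, Lemma 4(a) shows that the derivative is $\gtrsim H(M')(q)$.
3. If $k=0$ and the mode is IO or PAR, there is an input $p(z,q)$. Its derivative is $\gtrsim H(M')(q)$, where $M'=(\delta L)Sz$.

In cases 2 and 3 we have $\rho(M)>0$, and $M'$ is unsolvable of rank $\rho(M)-1$.

We claim that the relation

$$\{(P,\ U_{\rho(M)}(p))\ :\ M\text{ is unsolvable and }P\gtrsim H(M)(p)\}$$

is an expansion. By Lemma 5(b), this proves the lemma.

A move of $P$ is matched by at most one move of $H(M)(p)$. By the list above, the right side can answer it, standing still if the move is τ.

Conversely, suppose $\rho(M)>0$. We must match the input of $U_{\rho(M)}$. It suffices that one of $M,M^+,M^{++},\dots$ falls under case 2 or 3, for then $P$ can follow the τ-steps of case 1 and that input. In modes IO and PAR, $M$ itself does.

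In mode OI, suppose that $k=0$ for all these terms. Passing from one term to the next either makes a $\triangleright$-step or lowers the number of δs. So infinitely many $\triangleright$-steps occur. None is under a leading λ, because leading λs persist. Their erasures form the whole head reduction of the erasure of $M$, which therefore never reaches an abstraction. Hence $\rho(M)=0$, a contradiction. ∎

## 7. Completeness

From now on $M$ and $N$ are ordinary λ-terms. We prove that $M=_TN$ implies $⟦M⟧\approx⟦N⟧$.

In mode PAR, (1) gives $W\equiv{\downarrow}B;B;{\uparrow}B\equiv\lambda z.\langle z\rangle$. Apply this to the first factor of a stack. For $z$ not free in $yS$, we obtain

$$H(\lambda\tilde x.\,yS)\equiv H(\lambda\tilde xz.\,ySz)\qquad\text{in mode PAR}.\tag{4}$$

Now, in any mode, apply Lemma 2 to

$$\mathcal R=\{(⟦M⟧(p),⟦N⟧(p)):M=_TN\}.$$

In case (U), both processes expand the same $U_n(p)$, by Lemma 7.

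In case (S), put $N_{n+j}=x_{l+j}$ for $1\le j\le m$. Lemma 5 and $m$ uses of (4) give

$$\begin{aligned}
⟦M⟧&\gtrsim H(\lambda x_1\ldots x_{l+m}.\,yM_1\cdots M_{n+m}),\\
⟦N⟧&\gtrsim H(\lambda x_1\ldots x_{l+m}.\,yN_1\cdots N_{n+m}).
\end{aligned}$$

The right sides are the same context, filled with the $\mathcal R$-related processes $⟦M_i⟧(r)$ and $⟦N_i⟧(r)$. Every hole lies inside a server, so the context is guarded and the pair is aligned. Hence $\mathcal R\subseteq{\approx}$. ∎

## 8. Soundness

Write $M\simeq N$ for $⟦M⟧\approx⟦N⟧$. By compositionality and Lemma 5(a), $\simeq$ is a congruence containing β-conversion. It is therefore closed under substitution.

We need one observation about bisimilarity.

**Cancellation.** Suppose that $P\approx Q$, that neither has a τ-step, and that they have unique μ-derivatives $P'$ and $Q'$. Then $P'\approx Q'$.

Indeed, $Q'\Rightarrow Q''\approx P'$ and $P'\Rightarrow P''\approx Q'$ for some $P'',Q''$. So $Q'$ can answer any move of $P'$ by first moving to $Q''$, and symmetrically.

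**Lemma 8.**

(a) If $yM_1\cdots M_m\simeq y'N_1\cdots N_n$, then $y=y'$, $m=n$, and $M_i\simeq N_i$ for all $i$.

(b) If $M\simeq N$ and $M$ is unsolvable, then $N$ is unsolvable of the same rank.

(c) In modes IO and OI, no abstraction is $\simeq$ to a term $yN_1\cdots N_n$.

*Proof.* (a) By Lemma 5, $\langle\tilde M\rangle;c_y\approx\langle\tilde N\rangle;c_{y'}$. By Lemma 6, neither side has a τ-step, and their only outputs are at $y$ and $y'$. So $y=y'$. Cancelling this output gives $\langle\tilde M\rangle;W\approx\langle\tilde N\rangle;W$. By Lemma 4(c), $\langle\tilde M\rangle\approx\langle\tilde N\rangle$.

Suppose next that $\langle MS\rangle\approx\langle NS'\rangle$. Cancel the output at the right port and use Lemma 4(c):

$$\langle S\rangle(p,r)\mid[x:=M]\ \approx\ \langle S'\rangle(p,r)\mid[x:=N].$$

Restricting $x$ gives $\langle S\rangle\approx\langle S'\rangle$. Restricting $p$ and $r$ instead leaves the stacks without transitions, so $[x:=M]\approx[x:=N]$. Put these servers in the context $\nu x\,(⟦x⟧\mid\cdot\,)$. By (2), $⟦\delta M⟧\approx⟦\delta N⟧$, and so $M\simeq N$ by Lemma 4(b).

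By induction, $M_i\simeq N_i$ for $i\le\min(m,n)$.

Finally, suppose that $m<n$; the case $n<m$ is symmetric. Apply both terms to a fresh variable $z$. What we have just proved gives $z\simeq N_{m+1}$. Substituting another variable $z'$ for $z$ gives $z'\simeq N_{m+1}\simeq z$. This contradicts the equality of head variables.

(b) Suppose $N$ has head normal form $\lambda\tilde x.yS$. Then $M\tilde x\simeq yS$, and $H(yS)$ can output at $y$. But $M\tilde x$ is unsolvable, which contradicts Lemma 7. So $N$ is unsolvable. Then $U_{\rho(M)}\approx U_{\rho(N)}$, and the ranks agree.

(c) Suppose $\lambda x.L\simeq yN_1\cdots N_n$. Substitute $\lambda z_1\ldots z_n.w$ for $y$, with $w$ fresh. This gives $\lambda x.L'\simeq w$ for some $L'$, and hence

$$\lambda z.wz\simeq\lambda z.(\lambda x.L')z\simeq\lambda x.L'\simeq w.$$

By Lemma 5, $\lambda z.(\langle z\rangle;c_w)\approx W;c_w$. By Lemma 6 we may cancel the output at $w$. Lemma 4(c) and (1) then give

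$$W\approx\lambda z.\langle z\rangle\equiv{\downarrow}B;B;{\uparrow}B.$$

The right side offers both an input and an output. In modes IO and OI, $W$ offers only one of them and has no τ-step. This is a contradiction. ∎

**End of the proof of the theorem.** We show that the symmetric relation $\simeq$ satisfies the clauses defining $=_T$. Let $M\simeq N$. If either term is unsolvable, Lemma 8(b) gives (U).

Otherwise, after exchanging the terms and renaming bound variables if necessary, they head-reduce to

$$\lambda x_1\ldots x_{l+m}.\,yM_1\cdots M_k\qquad\text{and}\qquad\lambda x_1\ldots x_l.\,y'N_1\cdots N_n,$$

with $x_{l+1},\dots,x_{l+m}$ not free in $y'N_1\cdots N_n$. Applying both terms to $x_1,\dots,x_l$ gives

$$\lambda x_{l+1}\ldots x_{l+m}.\,yM_1\cdots M_k\ \simeq\ y'N_1\cdots N_n.$$

By Lemma 8(c), $m=0$ unless the mode is PAR. Applying both sides to the remaining variables gives

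$$yM_1\cdots M_k\ \simeq\ y'N_1\cdots N_n\,x_{l+1}\cdots x_{l+m}.$$

By Lemma 8(a), $y=y'$, $k=n+m$, and corresponding arguments are related by $\simeq$. This is clause (S).

Hence ${\simeq}\subseteq{=_T}$, and Section 7 gives the reverse inclusion. ∎
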